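\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=30mm,right=20mm,top=25mm,bottom=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\ol}{\overline}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\dist}{dist}

\title{Convex heat conductors whose hot spot \\ has no initial position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bounded convex conductor in $\RR^N$, $N\ge2$, has initial temperature $1$ and its boundary is grounded. At each positive time the temperature is largest at exactly one point, the hot spot. It is known that, as time tends to zero, the hot spot approaches the set of the centers of the largest inscribed balls. We study whether it converges.

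We first prove that it does for every convex domain in the plane, where we identify the limit, and for every convex polytope in any dimension.

We then show that convergence fails for some convex domains of class $C^\infty$ in each dimension $N\ge3$, and we determine all the possible limit sets. They are exactly the non-empty compact connected sets that lie in an affine subspace of dimension $N-2$. In fact, up to a change of the time variable, the hot spot can be made to follow any bounded curve in such a subspace with any prescribed accuracy.
\end{abstract}

\section{Introduction}

This paper is concerned with the short-time motion of the hottest point of a cooling convex body.

Let $\Om$ be a bounded convex domain in $\RR^N$ $(N\ge2)$, and let $u=u(X,t)$ be the bounded solution of
\begin{align}
u_t&=\Delta u &&\text{in }\Om\times(0,+\infty),\label{heat}\\
u&=0 &&\text{on }\pa\Om\times(0,+\infty),\label{dirichlet}\\
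u&=1 &&\text{on }\Om\times\{0\}.\label{initial}
\end{align}
By a theorem of Brascamp and Lieb \cite{BL}, $\log u(\cdot,t)$ is concave. Since $u(\cdot,t)$ is also real analytic and vanishes on $\pa\Om$, it has a unique maximum point $h(t)$, which is called the \emph{hot spot}. By uniqueness, $h$ is continuous on $(0,+\infty)$.

Interest in the curve $h$ goes back to Klamkin \cite{Kl}, who asked for which conductors it reduces to a point. That question was pursued by Chamberland and Siegel \cite{CS} and by Magnanini and Sakaguchi \cite{MS1,MS2}. For a general convex conductor, Brasco, Magnanini and Salani \cite{BMS} used the reflection method of Aleksandrov and Serrin \cite{Se} to confine the whole curve to a subset of $\Om$, its \emph{heart}. A survey can be found in \cite{Ma}.

To describe the two ends of the curve, let $R$ be the inradius of $\Om$ and set
$$
\cM=\{X\in\Om:\ \dist(X,\pa\Om)=R\}.
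$$
This is a compact convex set with empty interior. The first assertion below comes from the eigenfunction expansion of $u$, and the second from Varadhan's formula \cite{Va}.

\begin{known}[see \cite{BMS,Ma}]\label{th:known}
As $t\to+\infty$, $h(t)$ converges to the maximum point of the first Dirichlet eigenfunction of $\Om$. As $t\to0^+$, we have $\dist(h(t),\cM)\to0$.
\end{known}

Thus the hot spot always has a final position. It also has an initial one when $\cM$ is a single point. This is the case if $\pa\Om$ contains no segment, and in particular if $\pa\Om$ is real analytic. For other conductors, even for a trapezoid, Theorem \ref{th:known} does not tell whether $h(t)$ converges as $t\to0^+$, nor which points of $\cM$ are selected. To our knowledge these questions have not been answered before. We shall answer them in terms of the \emph{initial set}
$$
\cA(\Om)=\{X\in\RR^N:\ h(t_j)\to X\text{ for some sequence }t_j\to0^+\}.
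$$
As $h$ is continuous and bounded, $\cA(\Om)$ is a \emph{continuum}, that is, a non-empty compact connected set.

We begin with two convergence results. If $N=2$ and $\cM$ is not a point, then $\cM$ is a segment, and $\Om$ lies in the open strip $S$ of width $2R$ whose middle line $H$ contains $\cM$ (see Subsection \ref{sub:plane}).

\begin{theorem}\label{th:plane}
Let $N=2$. Then $h(t)$ converges as $t\to0^+$. If $\cM$ is not a point, the limit is the center of the largest disk $B$ centered on $H$ such that $B\cap S\subset\Om$, and this disk is unique.
\end{theorem}

The limit need not be the midpoint of $\cM$. For instance, if $\Om$ is the union of the rectangle $(0,3)\times(-1,1)$ and the unit disk centered at $(3,0)$, then $\cM=[1,3]\times\{0\}$ and the hot spot starts from $(5/3,0)$.

\begin{theorem}\label{th:polytope}
Let $N\ge2$ and let $\Om$ be the interior of a convex polytope. Then $h(t)$ converges as $t\to0^+$.
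\end{theorem}

Our main result shows that neither theorem extends to all convex conductors, and it characterizes the initial sets.

\begin{theorem}\label{th:main}
Let $N\ge2$. For a set $K\subset\RR^N$, the following assertions are equivalent:
\begin{itemize}
\item[\rm(a)] $K=\cA(\Om)$ for some bounded convex domain $\Om$;
\item[\rm(b)] $K=\cA(\Om)$ for some bounded convex domain $\Om$ of class $C^\infty$;
\item[\rm(c)] $K$ is a continuum contained in an affine subspace of dimension $N-2$.
\end{itemize}
\end{theorem}

Hence there is a smooth convex body in $\RR^3$ whose hot spot sweeps a fixed segment infinitely many times as $t\to0^+$. In particular, the curve $h$ may have infinite length. In $\RR^4$ the initial set may be a circle, a square or the Sierpi\'nski carpet. By the remark after Theorem \ref{th:known}, the class $C^\infty$ in (b) cannot be replaced by the analytic class.

The same construction allows us to prescribe the motion itself.

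\begin{theorem}\label{th:curve}
Let $N\ge3$ and identify $\RR^{N-2}$ with a subspace of $\RR^N$. Let $c:(0,1]\to\RR^{N-2}$ be bounded and continuous, and let $\omega:(0,1]\to(0,+\infty)$ be continuous. Then there exist a bounded convex domain $\Om$ of class $C^\infty$, a number $\tau>0$ and an increasing homeomorphism $T:(0,1]\to(0,\tau]$ such that
$$
|h(T(p))-c(p)|<\omega(p)\quad\text{for every }p\in(0,1].
$$
\end{theorem}

For the convergence results, we compare $\Om$ with a cylinder that contains it. The temperature of the cylinder is constant along its generators. Therefore the position of the hot spot along them is decided by the much smaller amount of heat lost through the rest of $\pa\Om$.

For the counterexamples, we remove from a slab infinitely many thin layers, which come closer and closer to a fixed ball in $\RR^{N-2}$. Each layer pushes the hot spot towards a prescribed point. It is too thin to matter at the times at which the previous layers act, but it prevails over them at smaller times. Preventing convergence by ever smaller perturbations that take over in turn is a device known from the study of Gibbs measures at zero temperature \cite{vER,CH}. The main point here is to control the hot spot also while one layer is replacing another. We do so by a quantitative form of the reflection argument of \cite{BMS}.

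In Section \ref{sec:prelim} we collect the comparison estimates that we need. Section \ref{sec:conv} contains the proofs of Theorems \ref{th:plane} and \ref{th:polytope}, and of the implication (a)$\Rightarrow$(c) in Theorem \ref{th:main}. The construction is carried out in Section \ref{sec:construction}, where we complete the proof of Theorem \ref{th:main} and prove Theorem \ref{th:curve}.

\section{Preliminaries on the short-time loss of heat}\label{sec:prelim}

We write $B_r(X)$ for the open ball of radius $r$ centered at $X$. For a convex open set $D\subset\RR^N$, possibly unbounded, $u_D$ denotes the bounded solution of \eqref{heat}--\eqref{initial} in $D$, extended by zero outside $D$. In particular $u_{\RR^N}=1$.

The function $u_D$ takes values in $[0,1]$, increases with $D$, and is continuous in $\RR^N\times(0,+\infty)$. It is a subsolution of the heat equation there, being non-negative and a solution wherever it is positive. We use the comparison principle for bounded functions, in which the edge $\pa D\times\{0\}$ can be disregarded.

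\subsection{Two comparison estimates}

The next two lemmas are classical in nature. We include the proofs because the uniformity of the constants will be important.

\begin{lemma}\label{le:upper}
Let $D\subset D'$ be convex open sets, with $D$ bounded. Let $X\in D$, and suppose that $B_d(X)$ does not meet $D'\setminus D$. Then, for $0<\theta<1$ and $t>0$,
$$
u_{D'}(X,t)-u_D(X,t)\le2\,\theta^{-N/2}\exp\Bigl(-\frac{(1-\theta)\,d^2}{4t}\Bigr).
$$
\end{lemma}

\begin{proof}
Define
$$
v(Y,t)=2\,(4\pi t)^{-N/2}\int_{\RR^N\setminus B_d(X)}e^{-|Y-Z|^2/4t}\,dZ .
$$
If $Y\notin B_d(X)$, the set of integration contains a half-space with $Y$ on its boundary, and so $v(Y,t)\ge1$.

The function $u_{D'}-u_D$ solves the heat equation in $D$ with zero initial values. It vanishes on $\pa D\cap\pa D'$, and it is at most $1$ on $\pa D\cap D'$, a set which lies outside $B_d(X)$. Hence $u_{D'}-u_D\le v$ in $D$. To estimate $v(X,t)$, we use the inequality $|X-Z|^2\ge(1-\theta)d^2+\theta|X-Z|^2$ in the integral and then integrate over $\RR^N$.
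\end{proof}

We denote by $\Lambda$ the first Dirichlet eigenvalue of the unit ball.

\begin{lemma}\label{le:lower}
Let $E$ be a convex open set that contains $B_r(X)$ and $B_r(P)$. Let $w\ge0$ be a continuous supersolution of the heat equation in $E\times(0,+\infty)$, such that $w(\cdot,t)\to1$ locally uniformly in $B_r(P)$ as $t\to0^+$. Then
$$
w(X,t)\ge\exp\Bigl(-\frac{(|X-P|+r)^2}{4t}-\frac{\Lambda t}{r^2}\Bigr)\quad\text{for every }t>0 .
$$
\end{lemma}

\begin{proof}
We use the analytic counterpart of the Cameron--Martin shift. Fix $t>0$ and put $b=(X-P)/t$. Let $\psi$ be the first Dirichlet eigenfunction of $B_r(0)$, normalized by $\psi(0)=\max\psi=1$. With $Z=Y-P-t'b$, the function
$$
v(Y,t')=\psi(Z)\exp\Bigl(-\frac{|b|\,r}{2}-\frac{b\cdot Z}{2}-\frac{|b|^2t'}{4}-\frac{\Lambda t'}{r^2}\Bigr)
$$
solves the heat equation in the tube $\{(Y,t'):|Z|<r,\ 0<t'\le t\}$. This tube lies in $E\times(0,t]$, because $E$ is convex. Moreover, $v$ vanishes on its lateral boundary and $v\le1$ on its base. Therefore
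$$
w(X,t)\ge v(X,t)=\exp\Bigl(-\frac{|X-P|^2+2r|X-P|}{4t}-\frac{\Lambda t}{r^2}\Bigr),
$$
and the claim follows.
\end{proof}

Together they give the following relative version of Varadhan's formula \cite{Va}. If $S$ is a convex open set such that $\Om\subset S$ and $\Om\ne S$, we set
$$
d_S(X)=\dist(X,S\setminus\Om).
$$

\begin{lemma}\label{le:varadhan}
Let $X_j\in\Om$ converge to a point $X\in S$, and let $t_j\to0^+$. Then
$$
\lim_{j\to\infty}\,-4t_j\log\bigl[u_S(X_j,t_j)-u_\Om(X_j,t_j)\bigr]=d_S(X)^2 .
$$
\end{lemma}

\begin{proof}
By Lemma \ref{le:upper} and the arbitrariness of $\theta$, the lower limit is at least $d_S(X)^2$.

Since $\Om$ is convex, $S\setminus\ol\Om$ is dense in $S\setminus\Om$. Given $\delta>0$, we can thus find a ball $B_r(P)\subset S\setminus\ol\Om$ such that $|X-P|+r<d_S(X)+\delta$ and $B_{2r}(X)\subset S$. For large $j$, Lemma \ref{le:lower} applies at the point $X_j$, with $E=S$ and $w=u_S-u_\Om$. It shows that the upper limit is at most $(d_S(X)+\delta)^2$.
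\end{proof}

\subsection{Reflections}

Let $H^+$ be an open half-space, and let $Y\mapsto Y^*$ be the reflection in $\pa H^+$. The first part of the next lemma is the comparison on which the heart of \cite{BMS} is based.

\begin{lemma}\label{le:reflection}
Let $D$ be a bounded convex domain such that $D\cap H^+\subset D^*$, and set
$$
w(Y,t)=u_D(Y^*,t)-u_D(Y,t).
$$
\begin{itemize}
\item[\rm(1)] We have $w\ge0$ in $H^+\times(0,+\infty)$, and the hot spot of $D$ never lies in $H^+$.
\item[\rm(2)] If $B_r(X)$ and $B_r(P)$ are contained in $D^*\cap H^+$, and $B_r(P)$ does not meet $\ol D$, then $w(X,t)$ satisfies the inequality of Lemma \ref{le:lower}.
\end{itemize}
\end{lemma}

\begin{proof}
In $D\cap H^+$ the function $w$ solves the heat equation, with zero initial values and non-negative boundary values. In the rest of $H^+$ we have $w(Y,t)=u_D(Y^*,t)$. So $w\ge0$. If the hot spot were in $H^+$, its mirror image would be a second maximum point. This proves (1).

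In the convex set $E=D^*\cap H^+$, the function $w$ is the difference of a solution and a subsolution, and it takes the initial value $1$ on $E\setminus\ol D$. Hence (2) follows from Lemma \ref{le:lower}.
\end{proof}

\section{Convergence of the hot spot}\label{sec:conv}

\subsection{A selection principle}

\begin{proposition}\label{pr:selection}
Let $L\ne\{0\}$ be a linear subspace of $\RR^N$, and let $S\supset\Om$ be a convex open set such that $S+L=S$. Then every $X\in\cA(\Om)\cap S$ satisfies
$$
d_S(X)\ge d_S(Y)\quad\text{for every }Y\in(X+L)\cap\Om .
$$
\end{proposition}

\begin{proof}
Let $X_j=h(t_j)\to X$ with $t_j\to0^+$, and put $Y_j=X_j+Y-X$. Then $Y_j\to Y$, and $Y_j\in\Om$ for large $j$. As $Y_j-X_j\in L$, we have $u_S(Y_j,t_j)=u_S(X_j,t_j)$. On the other hand, $u_\Om(Y_j,t_j)\le u_\Om(X_j,t_j)$. It follows that
$$
(u_S-u_\Om)(X_j,t_j)\le(u_S-u_\Om)(Y_j,t_j),
$$
and Lemma \ref{le:varadhan} gives the conclusion.
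\end{proof}

The choice $S=L=\RR^N$ recovers the inclusion $\cA(\Om)\subset\cM$ of Theorem \ref{th:known}.

\subsection{Proof of Theorem \ref{th:plane} and of (a)$\Rightarrow$(c) in Theorem \ref{th:main}}\label{sub:plane}

Let $N\ge2$. We already know that $\cA(\Om)$ is a continuum contained in $\cM$. If the dimension of $\cM$ is at most $N-2$, there is nothing more to prove. We therefore assume that the affine hull of $\cM$ is a hyperplane $H$, with unit normal $\nu$, and we denote by $L$ the linear subspace parallel to $H$.

We claim that $\Om$ is contained in the slab
$$
S=\{Y\in\RR^N:\ \dist(Y,H)<R\}.
$$
Take $X$ in the relative interior of $\cM$, and let $Y\in\pa\Om\cap\pa B_R(X)$. The hyperplane tangent to $B_R(X)$ at $Y$ supports $\Om$, and $B_R(X+V)\subset\Om$ for all small $V\in L$. Hence $Y=X\pm R\nu$. Both signs must occur. Otherwise, a small translation along $\nu$ would move the closed ball $\ol{B_R(X)}$ into $\Om$, against the definition of $R$. The two tangent hyperplanes bound $S$, and the claim is proved.

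By Proposition \ref{pr:selection}, every point of $\cA(\Om)$ maximizes $d_S$ on $H\cap\Om$. Let $R_1\ge R$ be the maximum value. The set of the maximum points is
$$
\cM_1=\{X\in H:\ B_{R_1}(X)\cap S\subset\Om\}.
$$
For $X\in H$, the sets $B_{R_1}(X)\cap S$ are translates of one another. As $\Om$ is convex, so is $\cM_1$.

Suppose that $\cM_1$ contains $X+V$ for some $X$ and all $V\in L$ with $|V|<\delta$. Let $r=\sqrt{R_1^2+\delta^2}$. Since
$$
\sqrt{r^2-z^2}\le\sqrt{R_1^2-z^2}+\delta\quad\text{for }|z|<R,
$$
the sets $B_{R_1}(X+V)\cap S$ cover $B_r(X)\cap S$. Thus $d_S(X)\ge r>R_1$, which is impossible.

So $\cM_1$ is a convex set with empty interior in $H$, and its dimension is at most $N-2$. Since $\cA(\Om)\subset\cM_1$, we obtain (c). When $N=2$, the set $\cM_1$ is a single point, and this is the assertion of Theorem \ref{th:plane}. \qed

\subsection{Proof of Theorem \ref{th:polytope}}

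Write $\Om$ as the intersection of finitely many open half-spaces $H_1,\dots,H_m$. Let $A$ be the affine hull of $\cA(\Om)$ and let $L$ be the linear subspace parallel to $A$. Assume, by contradiction, that $L\ne\{0\}$.

Let $S$ be the intersection of those $H_i$ for which $H_i+L=H_i$, with $S=\RR^N$ if there are none. By Proposition \ref{pr:selection}, every point of $\cA(\Om)$ maximizes $d_S$ on $A\cap\Om$. Let $R_1>0$ be the maximum value.

For $X\in A$, the sets $Z(X)=B_{R_1}(X)\cap S$ are translates of one another. They are contained in $\Om$ when $X\in\cA(\Om)$, and hence also when $X$ belongs to the convex hull of $\cA(\Om)$. Take $X$ in the relative interior of that convex hull. Then $Z(X)+V\subset\Om$ for all small $V\in L$. Consequently, the compact set $\ol{Z(X)}$ is contained in every $H_i$ such that $H_i+L\ne H_i$.

These half-spaces then contain $X+q\,(Z(X)-X)$ for some $q>1$. By the convexity of $S$, the last set contains $B_{qR_1}(X)\cap S$. We conclude that $B_{qR_1}(X)\cap S\subset\Om$, that is, $d_S(X)\ge qR_1$. This contradicts the definition of $R_1$. \qed

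\section{Conductors with a wandering hot spot}\label{sec:construction}

In this section $N\ge3$. We write the points of $\RR^N$ as $(x,s,z)$, with $x\in\RR^{N-2}$ and $s,z\in\RR$, and we identify $x$ with $(x,0,0)$. Let $\mathcal B$ be the closed unit ball of $\RR^{N-2}$ centered at the origin. Everything will be deduced from the following statement.

\begin{proposition}\label{pr:construction}
Let $a_k\in\mathcal B$ and $\rho_k>0$ satisfy $|a_{k+1}-a_k|\le\rho_k$ for $k=1,2,\dots$. Then there exist a bounded convex domain $\Om$ of class $C^\infty$ and a strictly decreasing sequence $\tau_k\to0^+$ such that the hot spot of $\Om$ satisfies
$$
|h(t)-a_k|<2\rho_k\quad\text{for every }t\in[\tau_{k+1},\tau_k]\text{ and every }k .
$$
\end{proposition}

\subsection{A family of convex conductors}

Let $\eta(r)=0$ for $r\le0$ and $\eta(r)=\int_0^re^{-1/q}\,dq$ for $r>0$. This function is of class $C^\infty$, convex and non-decreasing. It tends to $+\infty$ with $r$, and $0<\eta(r)\le r$ for $r>0$. We set $\si_j=4^{-j}$ and
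$$
\varphi_j(x,s)=\eta\Bigl(\frac{|x-a_j|^2}{16}+\frac{s^2}{\si_j^2}-1\Bigr),\qquad j=1,2,\dots
$$
Each $\varphi_j$ is smooth and convex on $\RR^{N-1}$, even in $s$, and non-decreasing in $|x-a_j|$. It vanishes on $\mathcal B\times\{0\}$.

Let $\varrho=\varrho(x,s)$ be the distance from $(x,s)$ to $\mathcal B\times\{0\}$. We shall need the two facts
\begin{equation}\label{phi}
\varphi_j\le\frac{2\varrho^2}{\si_j^2}\ \text{ in }\RR^{N-1},\qquad
\varrho^2\ge\frac7{16}\,\si_j^2\ \text{ wherever }\varphi_j>0 .
\end{equation}
The first holds because $|s|\le\varrho$ and $|x-a_j|^2\le(2+\varrho)^2\le8+2\varrho^2$. To check the second, suppose that $\varphi_j(x,s)>0$. If $|x-a_j|\le3$, then $s^2>\frac7{16}\si_j^2$. If $|x-a_j|>3$, then $\varrho>1$.

We shall choose numbers $\ve_j$ subject to
\begin{equation}\label{small}
0<\ve_j\le2^{-j-2}\si_j^2,\qquad \ve_j\,\|\varphi_j\|_{C^j(\{|x|^2+s^2\le j^2\})}\le2^{-j},
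\end{equation}
and to further restrictions specified below. Put
$$
F_k=\sum_{j=1}^k\ve_j\varphi_j,\qquad F=\sum_{j=1}^\infty\ve_j\varphi_j,
$$
$$
\Om_k=\{z^2+F_k(x,s)<1\},\qquad \Om=\{z^2+F(x,s)<1\}.
$$
By \eqref{phi} and \eqref{small}, $F$ is a convex function of class $C^\infty$ and
\begin{equation}\label{F}
0\le F_k\le F\le\tfrac12\,\varrho^2 .
\end{equation}
Thus $\mathcal B\subset\Om\subset\Om_{k+1}\subset\Om_k$, and all these sets are bounded and convex. The convex function $z^2+F$ has minimum value $0$, so its gradient does not vanish on $\pa\Om$. Hence $\Om$ is of class $C^\infty$.

The hot spot of $\Om$ satisfies
\begin{equation}\label{inB}
h(t)\in\mathcal B\quad\text{for every }t>0 .
\end{equation}
Indeed, $\Om$ is symmetric in $s$ and in $z$, so $h(t)\in\RR^{N-2}$. For a unit vector $e\in\RR^{N-2}$, the reflection in the hyperplane $\{x\cdot e=1\}$ does not increase any of the distances $|x-a_j|$ when $x\cdot e>1$. So Lemma \ref{le:reflection}(1) applies to $\Om$ and $H^+=\{x\cdot e>1\}$, and gives $h(t)\cdot e\le1$.

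\subsection{The effect of one layer}

We write $u_k$ for $u_{\Om_k}$. The constants in the following lemma do not depend on $\ve_{k+1}$, which is what allows us to control the passage from one layer to the next.

\begin{lemma}\label{le:step}
Let $\ve_1,\dots,\ve_k$ satisfy \eqref{small}. There exist $\delta_k>0$, $T_k>0$ and a continuous function $g_k:(0,+\infty)\to(0,+\infty)$ with the following property.

Let $\ve_{k+1}\le\delta_k$ satisfy \eqref{small}. Then for every $X\in\mathcal B$ with $|X-a_k|\ge2\rho_k$ there is a point $X^*\in\mathcal B$ such that
$$
u_{k+1}(X^*,t)-u_{k+1}(X,t)\ge g_k(t)\quad\text{for every }t\in(0,T_k].
$$
\end{lemma}

\begin{proof}
Write $\rho=\rho_k$ and $\si=\si_k$. If $\rho>1$ there is no such $X$, so we assume that $\rho\le1$. Set
$$
G(x,s,z)=z^2+\ve_k\varphi_k(x,s),\qquad m=\ve_k\,\eta(\rho^2/4)\in(0,1),
$$
and let $Q=\{|x|\le2,\ |s|\le2,\ |z|\le2\}$. Choose $r\in(0,\rho)$ so small that
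\begin{equation}\label{r}
\bigl(\sqrt{1+\si^2}+r\bigr)^2\le1+2\si^2
\quad\text{and}\quad
|G(Y)-G(Y')|\le\frac m4\ \text{ for }Y,Y'\in Q,\ |Y-Y'|\le r .
\end{equation}
Choose $\delta_k>0$ so that
\begin{equation}\label{delta}
\delta_k\,\varphi_{k+1}<\frac m4\quad\text{on }Q .
\end{equation}

Now let $\ve_{k+1}$ and $X$ be as in the statement. We shall compare $\Om_{k+1}$ with the bounded convex domain
$$
D=\{G+\ve_{k+1}\varphi_{k+1}<1\}\supset\Om_{k+1},
$$
in which only the last two layers have been removed. Put
$$
e=\frac{X-a_k}{|X-a_k|},\qquad H^+=\{(x,s,z):\ x\cdot e>X\cdot e-\rho\},
$$
and let $Y\mapsto Y^*$ be the reflection in $\pa H^+$. The point $X^*=X-2\rho e$ lies on the segment from $a_k$ to $X$, and hence in $\mathcal B$. Furthermore,
$$
a_k\cdot e\le X\cdot e-2\rho,\qquad a_{k+1}\cdot e\le X\cdot e-\rho .
$$
So neither $a_k$ nor $a_{k+1}$ belongs to $H^+$. Reflecting a point of $H^+$ therefore increases neither $\varphi_k$ nor $\varphi_{k+1}$, and we have $D\cap H^+\subset D^*$.

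We first bound $u_D(X^*,t)-u_D(X,t)$ from below. Let $\ell=|X-a_k|\in[2\rho,2]$. We have
$$
\varphi_k(X,\si)=\eta\Bigl(\frac{\ell^2}{16}\Bigr),\qquad
\varphi_k(X^*,\si)=\eta\Bigl(\frac{(\ell-2\rho)^2}{16}\Bigr).
$$
The two arguments of $\eta$ are non-negative, and they differ by $\rho(\ell-\rho)/4\ge\rho^2/4$. Since $\eta$ is convex and $\eta(0)=0$, it follows that
$$
\ve_k\varphi_k(X,\si)-\ve_k\varphi_k(X^*,\si)\ge m .
$$
In particular $m\le\ve_k\varphi_k(X,\si)\le1/4$. So there is $z\in(0,1)$ such that the point $P=(X,\si,z)$ satisfies
$$
G(P)=1+\frac m2,\qquad G(P^*)\le1-\frac m2,\qquad |P-X|^2\le1+\si^2 .
$$
Also, $G(X^*)=0$. The balls of radius $r$ centered at $P$, $P^*$ and $X^*$ lie in $Q$. By \eqref{r} and \eqref{delta}, $B_r(P)$ does not meet $\ol D$, while $B_r(P^*)$ and $B_r(X^*)$ are contained in $D$. As $r<\rho$, the balls $B_r(P)$ and $B_r(X)$ are contained in $D^*\cap H^+$. Lemma \ref{le:reflection}(2) and \eqref{r} now give
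\begin{equation}\label{gain}
u_D(X^*,t)-u_D(X,t)\ge2\,g_k(t),\quad\text{where }\
g_k(t)=\frac12\exp\Bigl(-\frac{1+2\si^2}{4t}-\frac{\Lambda t}{r^2}\Bigr).
\end{equation}

Next we bound the effect of the earlier layers. If $k=1$, then $D=\Om_2$ and the proof is complete. Let $k\ge2$ and let $Y=(x,s,z)\in D\setminus\Om_{k+1}$. Then $z^2\ge1-F_{k+1}(x,s)$, and $\varphi_j(x,s)>0$ for some $j<k$. Since $X^*\in\mathcal B$ and $\si_j\ge4\si$, we obtain from \eqref{phi} and \eqref{F} that
$$
|Y-X^*|^2\ge\varrho^2+1-F_{k+1}\ge1+\frac{\varrho^2}2\ge1+\frac72\,\si^2 .
$$
We apply Lemma \ref{le:upper} to the pair $\Om_{k+1}\subset D$, with $\theta$ defined by $(1-\theta)(1+\frac72\si^2)=1+3\si^2$. This yields
\begin{equation}\label{loss}
u_D(X^*,t)-u_{k+1}(X^*,t)\le C\exp\Bigl(-\frac{1+3\si^2}{4t}\Bigr),
\end{equation}
where $C$ depends only on $N$ and $k$.

There is $T_k>0$, independent of $X$ and $\ve_{k+1}$, such that the right-hand side of \eqref{loss} is at most $g_k(t)$ for $0<t\le T_k$. Since $u_{k+1}(X,t)\le u_D(X,t)$, the lemma follows from \eqref{gain} and \eqref{loss}.
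\end{proof}

\subsection{Proof of Proposition \ref{pr:construction}}

We choose the parameters by induction. Take any $\ve_1$ satisfying \eqref{small}. Suppose that $\ve_1,\dots,\ve_k$ and $\tau_1,\dots,\tau_{k-1}$ have been fixed. Lemma \ref{le:step} provides $\delta_k$, $T_k$ and $g_k$. We take $\tau_k\in(0,T_k]$, with $\tau_k\le\tau_{k-1}/2$ if $k\ge2$.

If $k\ge2$, the function $g_{k-1}$ has a positive minimum on $[\tau_k,\tau_{k-1}]$, and $u_k$ is uniformly continuous on $\mathcal B\times[\tau_k,4\tau_{k-1}]$. Hence there is $\kappa_{k-1}\in(0,1/2)$ such that
\begin{equation}\label{kappa}
u_k\bigl(Y,(1-\kappa_{k-1})^{-2}\,t\bigr)>u_k(Y,t)-g_{k-1}(t)
\quad\text{for }(Y,t)\in\mathcal B\times[\tau_k,\tau_{k-1}].
\end{equation}
Finally, we take $\ve_{k+1}\le\delta_k$ satisfying \eqref{small} and
\begin{equation}\label{tail}
\ve_{k+1}\,\sup_{\Om_1}\varphi_{k+1}\le2^{-k-1}\kappa_i\quad\text{for }1\le i\le k-1 .
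\end{equation}
This completes the definition of $\Om$.

Fix $k\ge1$. By \eqref{tail}, we have $F-F_{k+1}\le\kappa_k$ on $\Om_1$. Let $Y\in\mathcal B$. The convex function $z^2+F_{k+1}$ vanishes at $Y$, so it is less than $1-\kappa_k$ on the set
$$
Y+(1-\kappa_k)(\Om_{k+1}-Y).
$$
This set lies in $\Om_1$, and hence in $\Om$. By comparison, scaling and \eqref{kappa} with $k+1$ in place of $k$,
\begin{equation}\label{future}
u_\Om(Y,t)\ge u_{k+1}\bigl(Y,(1-\kappa_k)^{-2}\,t\bigr)>u_{k+1}(Y,t)-g_k(t)
\quad\text{for }t\in[\tau_{k+1},\tau_k].
\end{equation}

Now let $t\in[\tau_{k+1},\tau_k]$, and let $X\in\mathcal B$ satisfy $|X-a_k|\ge2\rho_k$. With $X^*$ given by Lemma \ref{le:step}, we infer from \eqref{future} that
$$
u_\Om(X^*,t)>u_{k+1}(X^*,t)-g_k(t)\ge u_{k+1}(X,t)\ge u_\Om(X,t).
$$
So $X$ is not the hot spot of $\Om$ at time $t$. In view of \eqref{inB}, this means that $|h(t)-a_k|<2\rho_k$. \qed

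\subsection{Conclusion of the proof of Theorem \ref{th:main}}

The implication (b)$\Rightarrow$(a) is obvious, and (a)$\Rightarrow$(c) was proved in Subsection \ref{sub:plane}. Assume (c). If $N=2$, then $K$ is a point, and a disk centered there has the required property.

Let $N\ge3$. A similarity of $\RR^N$ carries hot spots to hot spots and only rescales time. So we may suppose that $K\subset\mathcal B$.

Since $K$ is connected, any two of its points can be joined by a finite chain of points of $K$ with arbitrarily small steps. As $K$ is also compact, for each positive integer $i$ there is a finite chain in $K$, with steps of length at most $1/i$, that passes within distance $1/i$ of every point of $K$. We can make each chain start where the previous one ends. Listing these chains in order, we obtain a sequence $a_k\in K$ such that $|a_{k+1}-a_k|\to0$ and whose set of accumulation points is $K$.

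We apply Proposition \ref{pr:construction} with $\rho_k=|a_{k+1}-a_k|+1/k$. The intervals $[\tau_{k+1},\tau_k]$ cover $(0,\tau_1]$, and $\rho_k\to0$. Hence the limit points of $h(t)$ as $t\to0^+$ are exactly the accumulation points of $(a_k)$. That is, $\cA(\Om)=K$. \qed

\subsection{Proof of Theorem \ref{th:curve}}

After a dilation, we may assume that $c$ takes values in $\mathcal B$. By subdividing each interval $[2^{-i-1},2^{-i}]$ finely enough, we find numbers $1=p_1>p_2>\cdots$, tending to $0$, such that
$$
|c(p)-c(p_k)|\le\rho_k:=\frac13\min_{[p_{k+1},p_k]}\omega
\quad\text{for every }p\in[p_{k+1},p_k].
$$
Let $\Om$ and $(\tau_k)$ be given by Proposition \ref{pr:construction} with $a_k=c(p_k)$. Set $\tau=\tau_1$, and let $T$ map each interval $[p_{k+1},p_k]$ affinely and increasingly onto $[\tau_{k+1},\tau_k]$. For $p\in[p_{k+1},p_k]$, we then have
$$
|h(T(p))-c(p)|\le|h(T(p))-a_k|+|a_k-c(p)|<3\rho_k\le\omega(p),
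$$
as required. \qed

\end{document}
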